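\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Rm}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle_T}
\newcommand{\nT}[1]{\|#1\|_{2,T}}
\DeclareMathOperator{\tr}{tr}

\title[The ergodic maximum principle]{The ergodic stochastic maximum principle beyond convexity and dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orrieri, Tessitore and Veverka proved an integrated variational inequality for
ergodic control of strictly dissipative diffusions with a convex control set.
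We prove a stronger maximum principle for an arbitrary closed control set, with
dissipativity replaced by calmness of the ergodic value. Calmness holds for
strictly dissipative systems, for systems that become so under linear feedback,
and for a class of elliptic systems that are dissipative only at large distances.
If the linearization along the optimal trajectory is stable, we also obtain the
ergodic form of Peng's second-order principle for control-dependent noise.
Examples show that neither calmness nor stability can be omitted. For convex
problems our condition is necessary and sufficient.
\end{abstract}
\maketitle

\section{Introduction}

Consider the controlled equation and average cost
\begin{equation}\label{sde}
dX_t=b(X_t,u_t)\,dt+\sigma(X_t,u_t)\,dW_t,\quad X_0=x_0,\qquad
J_T(u)=\frac1T\,\E\int_0^T f(X_t,u_t)\,dt .
\end{equation}
The ergodic problem is to minimize $J^{\inf}=\liminf_{T\to\infty}J_T$ or
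$J^{\sup}=\limsup_{T\to\infty}J_T$ over progressive controls with values in a set $U$.
The Hamiltonian is
\[
H(x,v,p,q)=b(x,v)\cdot p+\sigma(x,v)\cdot q+f(x,v).
\]

\subsection*{Known results}
Orrieri, Tessitore and Veverka \cite{OTV} assume that $U$ is convex and that
$(b,\sigma)$ is strictly dissipative. They construct the bounded solution $(p,q)$
of the adjoint equation on $[0,\infty)$ and prove that an optimal $u$ satisfies
\begin{equation}\label{otv}
\limsup_{T\to\infty}\frac1T\,\E\int_0^T H_u(X_t,u_t,p_t,q_t)\cdot(v_t-u_t)\,dt\ge0
\quad\text{for every admissible }v.
\end{equation}
To my knowledge this is still the best necessary maximum principle for the
ergodic problem with general progressive controls.

Kushner \cite{Ku} treated Markov feedbacks. Cohen and Fedyashov \cite{CF} proved a
sufficient condition for convex Hamiltonians. They also remarked that strict
dissipativity cannot be relaxed without losing solvability of the adjoint equation.
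For nonconvex $U$ and controlled noise, the maximum principle is due to Peng
\cite{Pe} on a finite horizon; the discounted dissipative case is in \cite{OV}.
Ergodic problems with weaker forms of dissipativity have been studied by dynamic
programming and ergodic BSDEs \cite{DHT,LLT,MZ}. Ma and Zhao \cite{MZ} name a maximum
principle as a topic for future work.

\subsection*{What is new}
\begin{enumerate}
\item Theorem~\ref{T1} assumes neither convexity of $U$ nor dissipativity. The
obstruction noted in \cite{CF} is overcome by allowing in the adjoint equation a
residual whose absolute value has time average zero.
\item The conclusion is strictly stronger than \eqref{otv}, even in the setting of
\cite{OTV}. The optimization over $v$ takes place inside the expectation and the
time integral, and the upper limit becomes a limit along every set of horizons on
which $u$ is optimal. For convex problems this characterizes optimality
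(Theorem~\ref{T3}).
\item Theorem~\ref{T2} is Peng's principle for the ergodic cost, with nonconvex $U$
and controlled, possibly degenerate noise. A single spike does not change the
ergodic cost, which is why \cite{OTV} needs convexity. We use random spikes of
positive density.
\end{enumerate}

\subsection*{Borrowed ideas}
Calmness as a source of multipliers goes back to Clarke \cite{Cl}; see \cite{Kh}
for the related use of Lipschitz value functions in deterministic infinite-horizon
control. The construction of adjoints by duality follows \cite{OTV,OV}. Chattering
is classical, and the second-order expansion is Peng's. Defining the second adjoint
through the linearized flow follows \cite{DM,FHT,OV}. The coupling in
Section~\ref{s:calm} comes from \cite{LR,PW,EGZ}.

\section{Setting and results}

Let $W$ be a $d$-dimensional Brownian motion with augmented natural filtration
$(\F_t)$. The state lies in $\R^n$, and $U\subset\R^l$ is nonempty and closed. A dot
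denotes the Euclidean or Hilbert--Schmidt product. We write $\|\cdot\|_s$ for the
norm of $L^s(\Omega)$, $L^s_T$ for the progressive processes in
$L^s(\Omega\times[0,T])$, and
\[
\av{\xi}=\frac1T\,\E\int_0^T\xi_t\,dt,\qquad \nT{\xi}=\av{|\xi|^2}^{1/2}\qquad(T\ge1).
\]
Put $F=(b,\sigma,f)$ and $w(x,v)=1+|x|+|v|$. Any triple $\ell$ of the same shape as
$F$ has components $\ell^b,\ell^\sigma,\ell^f$. Fix $\kappa\ge2$, $\rho>2\kappa$ and
$k>(\rho-1)/2$. The following assumption is in force throughout.

\begin{itemize}
\item[(A)] $F$ and $F_x$ are continuous on $\R^n\times U$, and
\[
|b(0,v)|+|\sigma(0,v)|\le C(1+|v|),\quad |b_x|+|\sigma_x|\le Cw^{\kappa-1},\quad
|f|\le Cw^2,\quad |f_x|\le Cw.
\]
For some $c\in\R$, \emph{of either sign},
$\;y\cdot b_xy+k|\sigma_xy|^2\le c|y|^2$ for all $x,v,y$.
\end{itemize}
The next two assumptions are used only where stated.
\begin{itemize}
\item[(C)] $U$ is convex, $F$ is the restriction of a $C^1$ function of $(x,v)$,
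$|b_u|+|\sigma_u|\le Cw^{\kappa-1}$, and $|f_u|\le Cw$.
\item[(A2)] $F_{xx}$ exists and is continuous, $|F_{xx}|\le Cw^{\kappa-2}$, and
$|\sigma(x,v)-\sigma(x,v')|\le C(1+|x|+|v|+|v'|)$.
\end{itemize}
The hypotheses of \cite{OTV}, with $f$ read as $C^1$ as in their proof, imply (A)
and (C) with $c<0$. In their notation, $\kappa=\max(2m+1,2)$ and $\rho=p$.

A \emph{control} is a $U$-valued process that belongs to every $L^\rho_T$. The
forward equations below have unique solutions by the existence theorem for
monotone coefficients \cite[Theorem 3.1.1]{PR}. A control $u$ with state $X$ is
\emph{admissible} if $\sup_t\|(X_t,u_t)\|_\rho<\infty$. For $c<0$ the bound on $X$
follows from that on $u$ (Lemma~\ref{L:basic}), so this is the class used in
\cite{OTV}. Let $\lambda$ be the infimum of $J^{\sup}$ over admissible controls.

\begin{definition}
The problem is \emph{calm} if there are a nondecreasing function
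$L:[0,\infty)\to[0,\infty)$ and, for each $M$, a function $e_M(T)\ge0$ tending to $0$
as $T\to\infty$, with the following property. Whenever $v$ is a control, $\gamma$ is
progressive, and
\[
dZ=(b(Z,v)+\gamma)\,dt+\sigma(Z,v)\,dW,\quad Z_0=x_0,\quad
\sup_{t\le T}\|(Z_t,v_t,\gamma_t)\|_\rho\le M,
\]
one has
\begin{equation}\label{calm}
\av{f(Z,v)}\ge\lambda-L\big(\nT{(Z,v,\gamma)}\big)\,\nT{\gamma}-e_M(T).
\end{equation}
\end{definition}

In words, an extra drift lowers the long-run cost at most in proportion to its size.

\begin{proposition}\label{P}
The problem is calm in each of the following cases.
\begin{itemize}
\item[(a)] $c<0$.
\item[(b)] $U=\R^l$, and for some matrix $\Theta$ the coefficients $F(x,v+\Theta x)$
satisfy {\rm(A)} with a negative constant $c$.
\item[(c)] $U$ is compact, $\sigma$ and $\sigma_x$ are bounded,
$\sigma\sigma^\top\ge2\nu^2I$ with $\nu>0$, and for some $c_0,R_0>0$,
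\[
(b(x,v)-b(x',v))\cdot(x-x')\le-c_0|x-x'|^2\quad\text{whenever }|x-x'|\ge R_0,\ v\in U.
\]
\end{itemize}
\end{proposition}

Let $\T\subset[1,\infty)$ be unbounded. An admissible $u$ is \emph{optimal along
$\T$} if $J_T(u)\to\lambda$ as $T\to\infty$ in $\T$. In a calm problem, \eqref{calm}
with $\gamma=0$ gives $J^{\inf}\ge\lambda$ for all admissible controls. Hence $u$
minimizes $J^{\sup}$ if and only if it is optimal along $[1,\infty)$, and it
minimizes $J^{\inf}$ if and only if it is optimal along some $\T$.

Fix an admissible $u$ with state $X$. Coefficients without arguments are evaluated
at $(X_t,u_t)$, and derivatives of $H$ at $(X_t,u_t,p_t,q_t)$. For any function
$\phi$ of the control write $\delta\phi(v)=\phi(v)-\phi(u_t)$, the other arguments
being unchanged. With $U^R_t=\{v\in U:|v-u_t|\le R\}$, define the \emph{gaps}
\begin{align*}
G^{0,R}_t&=\max\{-\delta H(v):\ v\in U_t^R,\ \delta\sigma(v)=0\},\\
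G^{1,R}_t&=\max\{-H_u\cdot(v-u_t):\ v\in U^R_t\}\qquad\text{(under (C); otherwise put }G^{1,R}=0),\\
G^{2,R}_t&=\max\{-\delta H(v)-\tfrac12\tr(\delta\sigma(v)^\top P_t\,\delta\sigma(v)):\ v\in U^R_t\}.
\end{align*}
They depend on processes $p,q,P$ specified below. Each gap is nonnegative, and it
vanishes for all $R$ exactly when the corresponding classical pointwise condition
holds. If $\sigma$ is uncontrolled, $G^{0,R}$ is the full Pontryagin gap. The maxima
are attained at progressive processes, by the measurable maximum theorem
\cite[Theorem 18.19]{AB}.

\begin{theorem}[First-order principle]\label{T1}
Suppose that the problem is calm and $u$ is optimal along $\T$. Then there are
progressive processes $p,q,r$ on $[0,\infty)$, with $p$ continuous, such that
\begin{equation}\label{adj}
-dp_t=(H_x+r_t)\,dt-q_t\,dW_t,\qquad \sup_{T\in\T}\nT{(p,q,r)}<\infty,
\end{equation}
and, for every $R$,
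\begin{equation}\label{mp1}
\lim_{\T\ni T\to\infty}\av{|r|+G^{0,R}+G^{1,R}}=0 .
\end{equation}
\end{theorem}

Let $A_t=b_x$ and $\Gamma^j_t=\sigma^j_x$, where $\sigma^j$ is the $j$th column of
$\sigma$. We write $\Gamma y$ for the matrix with columns $\Gamma^jy$, and
$\Gamma^*q=\sum_j\Gamma^{j\top}q^j$. Thus $H_x=A^\top p+\Gamma^*q+f_x$. Let
$d\Phi=A\Phi\,dt+\sum_j\Gamma^j\Phi\,dW^j$ with $\Phi_0=I$, and put
$\Phi(\tau,t)=\Phi_t\Phi_\tau^{-1}$. Consider the following condition on the single
trajectory $(X,u)$.
\begin{itemize}
\item[(S)] For some $\beta>0$, $\ \E[|\Phi(\tau,t)|^\rho\mid\F_\tau]\le Ce^{-\rho\beta(t-\tau)}$
for all $\tau\le t$.
\end{itemize}
It holds when $c<0$ (Section~\ref{s:pre}), and also for some nondissipative systems
(Example~\ref{E:well}).

\begin{theorem}[Exact adjoints and the second-order principle]\label{T2}
Suppose that the problem is calm, $u$ is optimal along $\T$, and {\rm(S)} holds.
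\begin{itemize}
\item[(a)] The equation $-dp=H_x\,dt-q\,dW$ has a unique solution on $[0,\infty)$ with
$\sup_j\E\int_j^{j+1}|p|^2dt<\infty$ and $q\in L^2_T$ for all $T$. It satisfies
\eqref{adj} and \eqref{mp1} with $r=0$.
\item[(b)] Assume also {\rm(A2)}. For this $(p,q)$, the process
\begin{equation}\label{defP}
P_\tau=\E\Big[\int_\tau^\infty\Phi(\tau,t)^\top H_{xx}(t)\,\Phi(\tau,t)\,dt\,\Big|\,\F_\tau\Big]
\end{equation}
is well defined and bounded in $L^{s_2}(\Omega)$, where
$1/s_2=1/2+(\kappa-2)/\rho$. For a pathwise locally square integrable $Q$ it solves
Peng's equation
\begin{equation}\label{peng}
-dP=\Big(A^\top P+PA+\sum_j\big(\Gamma^{j\top}P\Gamma^j+\Gamma^{j\top}Q^j+Q^j\Gamma^j\big)+H_{xx}\Big)dt-\sum_jQ^jdW^j .
\end{equation}
For every $R$,
\begin{equation}\label{mp2}
\lim_{\T\ni T\to\infty}\av{G^{2,R}}=0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Converse]\label{T3}
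Assume {\rm(C)}. Let $u$ be admissible and let $(p,q,r)$ satisfy \eqref{adj} and
\eqref{mp1}. Then
\begin{equation}\label{vi}
\liminf_{\T\ni T\to\infty}\av{H_u\cdot(v-u)}\ge0\quad\text{for every admissible }v.
\end{equation}
If also the problem is calm and $H(\cdot,\cdot,p_t,q_t)$ is convex for almost every
$(t,\omega)$, then $u$ is optimal along $\T$.
\end{theorem}

Proposition~\ref{P}(a), Theorem~\ref{T2}(a) and \eqref{vi} together contain the main
theorem \eqref{otv} of \cite{OTV}.

\section{Preliminaries}\label{s:pre}

Constants $C$ do not depend on $t$ or $T$.

\begin{lemma}\label{L:basic}
Let $2\le s\le\rho$ and $dD=(\alpha+g)\,dt+(\varsigma+h)\,dW$ on $[t_0,T]$. Suppose that
$D\cdot\alpha+k|\varsigma|^2\le c_*|D|^2$, $D_{t_0}\in L^s$, and $g,h\in L^s_T$.
\begin{itemize}
\item[(i)] For each $c'>c_*$,
\[
\E|D_t|^s\le e^{sc'(t-t_0)}\E|D_{t_0}|^s+C\int_{t_0}^te^{sc'(t-\tau)}\E(|g_\tau|^s+|h_\tau|^s)\,d\tau .
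\]
\item[(ii)] If $D_{t_0}=0$ and $t-t_0\le1$, then
$\|D_t\|_s\le C\int_{t_0}^t\|g\|_s\,d\tau+C(\int_{t_0}^t\|h\|_s^2\,d\tau)^{1/2}$.
\item[(iii)] If $s=\rho$, then $\sup_{t\le T}|D_t|$ has all moments of order less than $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $k>(s-1)/2$, the It\^o drift of $|D|^s$ is at most
\[
s|D|^{s-2}\big(D\cdot(\alpha+g)+\tfrac{s-1}2|\varsigma+h|^2\big)
\le sc_*|D|^s+s|D|^{s-1}|g|+C|D|^{s-2}|h|^2 .
\]
Young's inequality, localization and Fatou's lemma give (i). Stopping when $|D|$
reaches $R$ shows that $R^\rho\,\mathbb P(\sup|D|\ge R)$ is bounded in $R$, which gives
(iii). For (ii), $m=\sup_{\tau\le t}\|D_\tau\|_s$ is finite by (i). H\"older's inequality
gives $m^s\le Cm^{s-1}\int\|g\|_s+Cm^{s-2}\int\|h\|_s^2$, and (ii) follows.
\end{proof}

By (A), the hypothesis holds with $c_*=c$ for $(\alpha,\varsigma)=(AD,\Gamma D)$.
Integrating along a segment and using Jensen's inequality, it also holds for
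$D=x-x'$, $\alpha=b(x,v)-b(x',v)$, $\varsigma=\sigma(x,v)-\sigma(x',v)$. The choice $x'=0$
gives moment bounds for states.

Call $a\ge0$ \emph{stabilizing} if $e^{-a(t-\tau)}\Phi(\tau,t)$ satisfies the bound in
(S). Every $a\ge0$ with $a>c$ is stabilizing: apply (i) with initial value
$y1_E$, $E\in\F_\tau$. Condition (S) says that $0$ is stabilizing. For stabilizing $a$,
let $Y=\Y_a(g,h)$ solve
\[
dY=((A-a)Y+g)\,dt+(\Gamma Y+h)\,dW,\qquad Y_0=0.
\]
Split the forcing over the intervals $I_j=[j,j+1]$. Estimate each piece by (ii) on
$I_j$, and by the conditional bound on the flow afterwards. For $2\le s\le\rho$ this gives
\begin{equation}\label{lin}
\|Y_t\|_s\le C\sum_{0\le j\le t}e^{-\beta(t-j)}
\Big[\int_{I_j\cap[0,t]}\|g\|_s\,d\tau+\Big(\int_{I_j\cap[0,t]}\|h\|_s^2\,d\tau\Big)^{1/2}\Big].
\end{equation}
In particular $\nT{Y}\le C\nT{(g,h)}$.

Let $1/s_1=1/2+(\kappa-1)/\rho$, so that $1/s_1+1/\rho<1$. Suppose that
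$-dp=\xi\,dt-q\,dW$ with $p,q\in L^2_T$ and $\xi\in L^{s_1}_T$. Suppose also that
$dD=\alpha\,dt+\varsigma\,dW$ with $D_0=0$ and $\alpha,\varsigma\in L^2_T$, and that $D$
satisfies the conclusion of (iii). Then
\begin{equation}\label{ibp}
\E\,p_T\cdot D_T=\E\int_0^T(p\cdot\alpha+q\cdot\varsigma-\xi\cdot D)\,dt .
\end{equation}
Indeed, $p_0$ is deterministic, so $\sup_{t\le T}|p_t|\in L^{s_1}$. The local martingale in
It\^o's product formula therefore has an integrable supremum.

\begin{lemma}\label{L:adj}
{\rm(a)} Let $a$ be stabilizing and $\psi\in L^2_T$. There is a solution of
\[
-dp=((A-a)^\top p+\Gamma^*q+\psi)\,dt-q\,dW,\qquad p_T=0,
\]
with $\nT{(p,q)}\le C\nT{\psi}$ and
\begin{equation}\label{dual}
\av{\psi\cdot\Y_a(g,h)}=\av{p\cdot g+q\cdot h}\qquad(g,h\in L^2_T).
\end{equation}
{\rm(b)} Assume {\rm(S)}, and let $(p^T,q^T)$ be this solution for $a=0$, $\psi=f_x$. The
existence and uniqueness statement of Theorem~\ref{T2}(a) holds, and
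\begin{equation}\label{tail}
\sup_j\E\int_{I_j}|(p,q)|^2dt<\infty,\qquad \nT{(p-p^T,q-q^T)}\le CT^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
(a) The Riesz theorem and \eqref{lin} give $(p,q)$ satisfying \eqref{dual} and the
bound. Put $\xi=(A-a)^\top p+\Gamma^*q+\psi\in L^{s_1}_T$ and
$p'_t=\E[\int_t^T\xi\,d\tau\mid\F_t]$. Martingale representation gives
$-dp'=\xi\,dt-q'dW$ with $(\int_0^T|q'|^2)^{1/2}\in L^{s_1}$.

For bounded progressive $\alpha,\varsigma$, the supremum of
$D=\int\alpha\,dt+\int\varsigma\,dW$ has all moments, and
$D=\Y_a(\alpha-(A-a)D,\varsigma-\Gamma D)$. So \eqref{dual} reads
$\av{\xi\cdot D}=\av{p\cdot\alpha+q\cdot\varsigma}$. It\^o's formula gives the same
identity for $(p',q')$. Hence $(p,q)=(p',q')$ almost everywhere.

(b) Let $(g,h)$ be supported in $I_j\cap[0,T]$ with $\E\int|(g,h)|^2dt=1$. Then
$Y=\Y_0(g,h)$ vanishes before time $j$, and $\|Y_t\|_2\le Ce^{-\beta(t-j)}$. Also $f_x$ is
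bounded in $L^2(\Omega)$. By \eqref{dual}, the norm of $(p^T,q^T)$ in
$L^2(\Omega\times(I_j\cap[0,T]))$ is at most $C$. For $T'\ge T$, the same norm of
$(p^{T'}-p^T,q^{T'}-q^T)$ is
\[
\sup_{g,h}\ \E\int_T^{T'}f_x\cdot Y\,dt\le Ce^{-\beta(T-j)}.
\]
Thus $(p^T,q^T)$ converges locally in $L^2$ to a pair satisfying \eqref{tail}. The
drifts converge locally in $L^1$, so the limit solves the equation.

Let $(\tilde p,\tilde q)$ be the difference of two solutions. Take $g,h$ bounded with
compact support in time, and $Y=\Y_0(g,h)$. By \eqref{ibp},
$\E\int_0^T(\tilde p\cdot g+\tilde q\cdot h)\,dt=\E\,\tilde p_T\cdot Y_T$. The right side
tends to $0$ along a sequence $T\to\infty$ on which $\|\tilde p_T\|_2$ is bounded.
Hence $(\tilde p,\tilde q)=0$.
\end{proof}

The next lemma lets us use approximate trajectories as competitors.

\begin{lemma}\label{L:calm}
Suppose that the problem is calm. After enlarging $L$ and $e_M$, the following holds. If
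\[
dZ=(b(Z,v)+\gamma)\,dt+(\sigma(Z,v)+\eta)\,dW,\quad Z_0=x_0,\quad
\sup_{t\le T}\|(Z_t,v_t)\|_\rho\le M,
\]
with $\gamma,\eta\in L^2_T$, then
\[
\av{f(Z,v)}\ge\lambda-L\big(\nT{(Z,v,\gamma,\eta)}\big)\nT{(\gamma,\eta)}-e_M(T).
\]
\end{lemma}

\begin{proof}
Fix $a>\max(c,0)$ and solve
$dZ'=(b(Z',v)+a(Z-Z'))\,dt+\sigma(Z',v)\,dW$ with $Z'_0=x_0$. Lemma~\ref{L:basic}(i), with
$c_*=c-a<0$, gives $\|Z'_t\|_\rho\le C_M$ and $\nT{Z-Z'}\le C\nT{(\gamma,\eta)}$. Apply
\eqref{calm} to $Z'$, whose extra drift is $a(Z-Z')$, and use
\[
|\av{f(Z,v)-f(Z',v)}|\le C(1+\nT{(Z,Z',v)})\nT{Z-Z'}.\qedhere
\]
\end{proof}

From now on $L_0=L(1+\sup_t\|(X_t,u_t)\|_2)$, with $L$ as in Lemma~\ref{L:calm}.

\begin{lemma}\label{L:taylor}
Let the random variables $x,v,y$ range over a bounded subset of $L^\rho(\Omega)$, with
$v\in U$. Uniformly over this set, in $L^2(\Omega)$ as $\varepsilon\to0$,
\[
F(x+\varepsilon y,v)=F(x,v)+\varepsilon F_x(x,v)y+o(\varepsilon).
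\]
Under {\rm(C)} the analogous expansion holds jointly in $(x,v)$. Under {\rm(A2)} the
remainder is $\frac12\varepsilon^2F_{xx}(x,v)(y,y)+o(\varepsilon^2)$. All coefficients in
these expansions are bounded in $L^{\rho/\kappa}(\Omega)$.
\end{lemma}

\begin{proof}
The coefficients, and the remainders divided by $\varepsilon$ or $\varepsilon^2$
respectively, are bounded by $C(w(x,v)+|y|)^\kappa$. Here $y$ includes the increment of
$v$ in the joint case. The squares of these bounds are uniformly integrable because
$\rho>2\kappa$. On $\{w+|y|\le R\}$ the normalized remainders tend to $0$ uniformly, by
continuity of the derivatives.
\end{proof}

Finally, $G^{0,R}+G^{1,R}\le C_Rw^\kappa(1+|p|+|q|)$. So if $\nT{(p,q)}\le C$, H\"older's
inequality gives, for every progressive set $E$,
\begin{equation}\label{ui}
\av{(G^{0,R}+G^{1,R})1_E}\le C_R\av{1_E}^{1/2-\kappa/\rho}.
\end{equation}
Note also that $\av{1_{\{w>N\}}}\le CN^{-\rho}$.

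\section{Proof of Theorem~\ref{T1} and Theorem~\ref{T2}(a)}

Fix a stabilizing $a$. An \emph{$N$-variation} is a control $v$ with $|v-u|\le N$
everywhere and $v=u$ on $\{w(X,u)>N\}$. Let $\mathcal K_N$ be the convex hull of the
following processes:
\begin{itemize}
\item $\delta F(v)$, for $N$-variations $v$ with $\delta\sigma(v)=0$;
\item under (C), also $F_u(v-u)$, for all $N$-variations $v$.
\end{itemize}
This set contains $0$, and its elements are bounded by a constant $C_N$.

\subsection*{Step 1: linearizing calmness}
We claim that there are numbers $\varepsilon_N(T)\ge0$, tending to $0$ along $\T$ for each
$N$, such that
\begin{equation}\label{lincalm}
\av{f_x\cdot Y+\ell^f}+L_0\nT{g-aY}\ge-\varepsilon_N(T),\qquad Y=\Y_a(\ell^b+g,\ell^\sigma),
\end{equation}
for all $\ell\in\mathcal K_N$ and all progressive $g$ with $|g|\le1$. It is important that
$L_0$ does not depend on $N$.

By \eqref{lin}, $\|Y_t\|_\rho\le C_N$. Write $\ell$ as a finite sum
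\[
\ell=F_u(v^0-u)+\sum_{i\ge1}\mu_i\,\delta F(v^i),\qquad \mu_i\ge0,\quad\sum_i\mu_i\le1,
\]
where all $v^i$ are $N$-variations and $\delta\sigma(v^i)=0$ for $i\ge1$. Without (C),
take $v^0=u$ and omit all terms containing $F_u$.

Let $0<\theta<1$. Divide $[0,T]$ into $m$ equal cells. In each cell choose disjoint
intervals of relative lengths $\theta\mu_i$, and let $\chi^i$ be the indicator of the union
of the $i$th intervals. Put
\[
\Xi_t=\sum_{i\ge1}\int_0^t(\chi^i-\theta\mu_i)\,\delta F(v^i)\,d\tau .
\]
As $m\to\infty$, $\chi^i\to\theta\mu_i$ weakly$^*$ in $L^\infty(0,T)$. The paths of $\Xi$
are equi-Lipschitz, so they tend to $0$ uniformly and boundedly. Choose $m$ such that
$\|\sup_{t\le T}|\Xi_t|\|_\rho\le\theta^2$.

Let $\tilde u=v^i$ where $\chi^i=1$, and $\tilde u=u+\theta(v^0-u)$ elsewhere. Put
$Z=X+\theta Y+\Xi^b$, and define $\Rm$ by
\begin{equation}\label{exp1}
F(Z,\tilde u)=F+\theta(F_xY+\ell)+\dot\Xi+\Rm .
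\end{equation}
At times when all $\chi^i$ vanish, $\theta\ell+\dot\Xi=\theta F_u(v^0-u)$, and
Lemma~\ref{L:taylor} gives $\|\Rm_t\|_2=o(\theta)$. When $\chi^i_t=1$,
\[
\Rm=F(Z,v^i)-F(X,v^i)-\theta F_xY-\theta F_u(v^0-u),
\]
so $\|\Rm_t\|_2\le C_N\theta$. These times fill at most a fraction $\theta$ of $[0,T]$.
Therefore $\nT{\Rm}\le\theta\,\omega_N(\theta)$, where $\omega_N(\theta)\to0$ as
$\theta\to0$ and $\omega_N$ is independent of $T,\ell,g$.

Since $\Xi^\sigma=0$, the pair $(Z,\tilde u)$ solves the equation of Lemma~\ref{L:calm} with
\[
\gamma=\theta(g-aY)-\Rm^b,\qquad\eta=-\Rm^\sigma,\qquad M=M(N).
\]
Moreover $\nT{(Z-X,\tilde u-u,\gamma,\eta)}\le C_N\sqrt\theta\le1$ for small $\theta$, so the
lemma applies with the constant $L_0$. Insert the $f$-component of \eqref{exp1} and divide
by $\theta$. The left side of \eqref{lincalm} is then at least
\[
-(1+L_0)\,\omega_N(\theta)-\theta-\theta^{-1}\big(|J_T(u)-\lambda|+e_{M(N)}(T)\big).
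\]
Letting $T\to\infty$ in $\T$ and then $\theta\to0$ proves the claim.

\subsection*{Step 2: multipliers on $[0,T]$}
Consider
\[
\Psi(\ell,g;\pi)=\av{f_x\cdot Y+\ell^f+\pi\cdot(aY-g)},\qquad \pi\in L^2_T,\quad\nT{\pi}\le L_0 .
\]
Its maximum over $\pi$ is the left side of \eqref{lincalm}. It is affine in $(\ell,g)$ on a
convex set, and affine and weakly continuous in $\pi$ on a weakly compact convex set.
Under these conditions the minimax theorem \cite{Fan} gives
$\max_\pi\inf_{\ell,g}\Psi=\inf_{\ell,g}\max_\pi\Psi$. So there is a single $\pi$ with
$\Psi(\ell,g;\pi)\ge-\varepsilon_N(T)$ for all $\ell,g$.

Take $(p,q)$ from Lemma~\ref{L:adj}(a) with $\psi=f_x+a\pi$, and put $r=a(\pi-p)$. Then
\begin{equation}\label{fin}
-dp=(H_x+r)\,dt-q\,dW,\qquad p_T=0,\qquad\nT{(p,q,r)}\le C,
\end{equation}
with $C$ independent of $N$ and $T$. By \eqref{dual},
\[
\av{p\cdot\ell^b+q\cdot\ell^\sigma+\ell^f}+\av{(p-\pi)\cdot g}=\Psi(\ell,g;\pi)\ge-\varepsilon_N(T).
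\]
First take $\ell=0$ and $g=(\pi-p)/|\pi-p|$, with $0/0=0$. This gives
$\av{|r|}\le a\varepsilon_N(T)$. Next take $g=0$, and let $\ell$ come from the $N$-variation
that attains $G^{i,N}$ on $\{w\le N\}$. This gives
$\av{G^{i,N}1_{\{w\le N\}}}\le\varepsilon_N(T)$ for $i=0,1$.

Choose $N=N(T)\to\infty$ so slowly that $\varepsilon_{N(T)}(T)\to0$ along $\T$. Denote the
resulting triple by $(p^{[T]},q^{[T]},r^{[T]})$ and its gaps by $G^{i,R,[T]}$. The gaps
increase with $R$, so \eqref{ui} yields, for each fixed $R$,
\begin{equation}\label{fingap}
d_R(T):=\av{|r^{[T]}|+G^{0,R,[T]}+G^{1,R,[T]}}\longrightarrow0\quad\text{along }\T.
\end{equation}

\subsection*{Step 3: gluing}
Since $J_T(u)$ is continuous in $T$, we may assume from the start that $\T$ is closed. Let
$T_1<T_2<\cdots$ be the maxima of the nonempty sets $\T\cap(2^{j-1},2^j]$, $j\ge0$, and
let $T_0=0$. On $(T_{i-1},T_i]$ put $\zeta_t=\min(1,t-T_{i-1})$ and
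\[
(p,q)=\zeta\,(p^{[T_i]},q^{[T_i]}),\qquad r=\zeta r^{[T_i]}-(1-\zeta)f_x-\dot\zeta\,p^{[T_i]} .
\]
The process $p$ vanishes at both ends of each interval, so it is continuous. By
\eqref{fin} it satisfies the equation in \eqref{adj}.

Let $T\in\T\cap(T_{i-1},T_i]$. Then $T$ and $T_i$ lie in the same dyadic block, so
$\sum_{j\le i}T_j\le4T$ and $i\le2+\log_2T$. The bound in \eqref{adj} now follows from
\eqref{fin}. The set $\{\zeta<1\}\cap[0,T]$ has length at most $i$. Its contribution to
\eqref{mp1} tends to $0$, by \eqref{ui} and the Cauchy--Schwarz inequality. The remaining
times contribute at most $T^{-1}\sum_{j\le i}T_j\,d_R(T_j)$, which tends to $0$ by
\eqref{fingap}. This proves Theorem~\ref{T1}.

\subsection*{Proof of Theorem~\ref{T2}(a)}
Under (S), run Steps 1 and 2 with $a=0$. Then $r^{[T]}=0$ and
$(p^{[T]},q^{[T]})=(p^T,q^T)$. The gaps $G^{0,R},G^{1,R}$ are Lipschitz in $(p,q)$ with
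constant $C_Rw^\kappa$, and $\nT{w^\kappa}\le C$. So \eqref{tail} and \eqref{fingap} give
\eqref{adj} and \eqref{mp1} for the solution of Lemma~\ref{L:adj}(b). \qed

\section{Proof of Theorem~\ref{T2}(b)}

\subsection*{Step 1: the second adjoint}
Write $K_t=H_{xx}(t)$. Then $|K|\le Cw^{\kappa-2}(1+|p|+|q|)$, so \eqref{tail} gives
$\sup_j\int_{I_j}\|K_t\|_{s_2}dt<\infty$. Note that
\begin{equation}\label{holder}
\frac1{s_2}+\frac2\rho=\frac12+\frac\kappa\rho<1 .
\end{equation}
By (S) and the conditional H\"older inequality,
\begin{equation}\label{Pest}
\big\|\E[|\Phi(\tau,t)|^2|K_t|\mid\F_\tau]\big\|_{s_2}\le Ce^{-2\beta(t-\tau)}\|K_t\|_{s_2}.
\end{equation}
Thus \eqref{defP} is well defined and bounded in $L^{s_2}$. For $T\ge\tau$, the part of
\eqref{defP} coming from $t>T$ has norm at most $Ce^{-2\beta(T-\tau)}$.

The process $\Phi_\tau^\top P_\tau\Phi_\tau+\int_0^\tau\Phi^\top K\Phi\,dt$ is a martingale
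in a Brownian filtration. Since $\Phi$ is invertible, $P$ has a version that is an It\^o
process. Setting the drift of this martingale equal to zero gives \eqref{peng}.

\subsection*{Step 2: sparse spikes}
Fix $N$, an $N$-variation $v$, a horizon $T\ge1$, and a small $\theta>0$. Constants may now
depend on $N$. The processes $\delta F=\delta F(v)$ and $\delta F_x=\delta F_x(v)$ are
bounded. Call a deterministic Borel function $\chi:[0,T]\to\{0,1\}$ \emph{sparse} if
$\int_{I_j\cap[0,T]}\chi\,dt\le2\theta$ for all $j$. Then $\av\chi\le4\theta$. All
estimates in this step are uniform in $T$, $v$ and sparse $\chi$.

Put $Y=\Y_0(0,\chi\delta\sigma)$ and $S=\frac12F_{xx}(Y,Y)$. By \eqref{lin},
$\|Y_t\|_\rho\le C\sqrt\theta$, and hence $\|S_t\|_{\rho/\kappa}\le C\theta$. For
$\Lambda\ge1$ let $S^\Lambda=S1_{\{|S|\le\Lambda\theta\}}$. Then
\begin{equation}\label{trunc}
\|S_t-S^\Lambda_t\|_2\le C\theta\Lambda^{1-\rho/(2\kappa)} .
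\end{equation}
Define
\[
B=\chi\,\delta F+\chi\,\delta F_xY+S^\Lambda,\qquad D=\Y_0(B^b,B^\sigma),\qquad Z=X+D .
\]
We have $D-Y=\Y_0(B^b,\chi\delta\sigma_xY+(S^\Lambda)^\sigma)$, so \eqref{lin} and
sparseness give $\|D_t-Y_t\|_\rho\le C\Lambda\theta$.

For fixed $\Lambda$, Lemma~\ref{L:taylor} with $\varepsilon=\sqrt\theta$ gives, in $L^2(\Omega)$,
\begin{align*}
F(Z,u)&=F+F_xD+S+o_\Lambda(\theta),\\
F(Z,v)-F(Z,u)&=\delta F+\delta F_xY+O_\Lambda(\theta).
\end{align*}
Let $\tilde u=v$ where $\chi=1$, and $\tilde u=u$ elsewhere. Multiply the second line by
$\chi$ and add it to the first. Using $\av\chi\le4\theta$ and \eqref{trunc}, we get
\[
F(Z,\tilde u)=F+F_xD+B+\Rm,\qquad\nT{\Rm}\le C\theta\Lambda^{1-\rho/(2\kappa)}+o_\Lambda(\theta).
\]
So $(Z,\tilde u)$ solves the equation of Lemma~\ref{L:calm} with
$(\gamma,\eta)=-(\Rm^b,\Rm^\sigma)$. For $\theta\le\theta_0(\Lambda,N)$ the lemma applies with
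the constant $L_0$ and with $M$ depending only on $N$. Together with \eqref{dual}, it gives
\[
\av{p^T\cdot B^b+q^T\cdot B^\sigma+B^f}=\av{f_x\cdot D+B^f}
\ge-(1+L_0)\nT{\Rm}-|J_T(u)-\lambda|-e_M(T).
\]

Replace $(p^T,q^T)$ by $(p,q)$, using \eqref{tail} and $\nT B\le C$. Replace $S^\Lambda$ by
$S$, using \eqref{trunc}. The left side becomes
$\av{\chi\delta H+\chi\delta H_x\cdot Y+\frac12Y^\top KY}$. Bound the middle term using
$|\delta H_x|\le C(1+|p|+|q|)$ and $\|Y_t\|_2\le C\sqrt\theta$. Finally, let
$\Lambda=\Lambda(\theta)\to\infty$ slowly enough. We obtain
\begin{equation}\label{spike}
\av{\chi\,\delta H+\tfrac12Y^\top KY}
+\frac{C\sqrt\theta}T\int_0^T\chi_t\big(1+\|(p_t,q_t)\|_2\big)dt
\ \ge\ -\theta\,\omega(\theta)-\Delta(T).
\end{equation}
Here $\omega(\theta)\to0$ as $\theta\to0$, and
$\Delta(T)=|J_T(u)-\lambda|+e_M(T)+CT^{-1/2}\to0$ along $\T$.

\subsection*{Step 3: averaging over random spikes}
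Keep $T$ and $\theta$ fixed. Divide $[0,T]$ into $m$ equal cells $C_i=[t_i,t_{i+1})$. On an
auxiliary probability space, with expectation $\E'$, take independent Bernoulli variables
$\epsilon_i$ of mean $\theta$. Put $\chi=\sum_i\epsilon_i1_{C_i}$. Each realization of $\chi$
is a deterministic function, so the filtration is not enlarged.

The variable $\int_{I_j\cap[0,T]}\chi\,dt$ has mean at most $\theta$ and variance at most
$T/m$. Hence $\chi$ is sparse with probability tending to $1$ as $m\to\infty$. For every
$\chi$, sparse or not, $\|Y_t\|_\rho\le C$, so the left side of \eqref{spike} is bounded.
Averaging \eqref{spike} therefore gives
\begin{equation}\label{avg}
\theta\av{\delta H}+\tfrac12\liminf_{m\to\infty}\E'\av{Y^\top KY}
\ge-\theta\,\omega(\theta)-C\theta^{3/2}-\Delta(T).
\end{equation}

We compute the limit. Write $Y=\sum_i\epsilon_iY^i$ with $Y^i=\Y_0(0,1_{C_i}\delta\sigma)$,
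and let $\bar Y=\sum_iY^i=\Y_0(0,\delta\sigma)$. By independence,
\begin{equation}\label{cov}
\E'[Y_tY_t^\top]=\theta(1-\theta)\,\Sigma^m_t+\theta^2\,\bar Y_t\bar Y_t^\top,\qquad
\Sigma^m_t=\sum_iY^i_t(Y^i_t)^\top .
\end{equation}
This identity holds for every $\theta\in(0,1)$, and $\Sigma^m$ does not depend on $\theta$.
Taking $\theta=1/2$ and using $\|Y_t\|_\rho\le C$ shows that $\|\Sigma^m_t\|_{\rho/2}\le C$.

By variation of constants,
\[
Y^i_t=\Phi_t(\Upsilon_{t_{i+1}\wedge t}-\Upsilon_{t_i\wedge t}),\qquad
d\Upsilon=\Phi^{-1}\sum_j(\delta\sigma^j\,dW^j-\Gamma^j\delta\sigma^j\,dt).
\]
The sums of squared increments of the continuous semimartingale $\Upsilon$ converge in
probability to its quadratic variation. Hence, in probability,
\[
\Sigma^m_t\longrightarrow\int_0^t\Phi(\tau,t)\,\delta\sigma_\tau\delta\sigma_\tau^\top\,\Phi(\tau,t)^\top d\tau .
\]
By \eqref{holder}, for almost every $t$ the variables $\tr(K_t\Sigma^m_t)$ are uniformly
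integrable. Their expectations are bounded by $C\|K_t\|_{s_2}$, which is integrable on
$[0,T]$. So we may pass to the limit under $\av\cdot$. By Fubini's theorem, justified by
\eqref{Pest}, and the tail bound of Step 1,
\[
\lim_{m\to\infty}\av{\tr(K\Sigma^m)}=\av{\tr(\delta\sigma^\top P\,\delta\sigma)}+O(1/T).
\]
Insert this and \eqref{cov} into \eqref{avg}, and divide by $\theta$. For every
$N$-variation $v$,
\begin{equation}\label{last}
\av{\delta H+\tfrac12\tr(\delta\sigma^\top P\,\delta\sigma)}
\ge-\omega(\theta)-C\sqrt\theta-\frac{\Delta(T)}\theta-\frac CT .
\end{equation}

\subsection*{Step 4: conclusion}
Let $N\ge R$. Take the $N$-variation that attains $G^{2,R}$ on $\{w\le N\}$. In
\eqref{last}, let $T\to\infty$ along $\T$ and then $\theta\to0$. This gives
$\av{G^{2,R}1_{\{w\le N\}}}\to0$. By (A2),
\[
G^{2,R}\le C_R\big(w^\kappa(1+|p|+|q|)+w^2|P|\big).
\]
By \eqref{holder}, the bound \eqref{ui} therefore holds for $G^{2,R}$, with a constant
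independent of $N$. Letting $N\to\infty$ proves \eqref{mp2}. \qed

\section{Proof of Theorem~\ref{T3}}

For admissible $v$,
\[
H_u\cdot(v-u)\ge-G^{1,R}-C(1+|p|+|q|)(w+|v|)^\kappa1_{\{|v-u|>R\}} .
\]
By H\"older's inequality, the average of the last term tends to $0$ as $R\to\infty$,
uniformly in $T\in\T$. This proves \eqref{vi}.

Let $X^v$ be the state for $v$, and $D=X^v-X$. By \eqref{ibp} and then convexity,
\begin{align*}
J_T(v)-J_T(u)&=\av{H(X^v,v,p,q)-H(X,u,p,q)-(H_x+r)\cdot D}-T^{-1}\E\,p_T\cdot D_T\\
&\ge\av{H_u\cdot(v-u)}-\av{r\cdot D}-T^{-1}\E\,p_T\cdot D_T .
\end{align*}
For every $R$ and $T\in\T$ we have $|\av{r\cdot D}|\le R\av{|r|}+CR^{1-\rho/2}$. So this
term tends to $0$ along $\T$. Next, average the identity
$p_T=p_t-\int_t^T(H_x+r)\,d\tau+\int_t^Tq\,dW$ over $t\in[T-1,T]$. For $T\in\T$ this gives
\[
\|p_T\|_{s_1}\le C\Big(1+\E\int_{T-1}^T|(p,q,r)|^2dt\Big)^{1/2}\le C\sqrt T .
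\]
Thus the boundary term tends to $0$ as well. By \eqref{vi},
$\limsup_{\T}J_T(u)\le J^{\sup}(v)$ for every admissible $v$. Hence
$\limsup_\T J_T(u)\le\lambda$. Calmness gives $\liminf J_T(u)\ge\lambda$. \qed

\section{Proof of Proposition~\ref{P}}\label{s:calm}

Let $Z,v,\gamma,M,T$ be as in the definition of calmness.

\subsection*{Case (a)}
Let $X^v$ be the unperturbed state. Lemma~\ref{L:basic}(i) gives
$\nT{Z-X^v}\le C\nT\gamma$, so
\[
\av{f(Z,v)}\ge J_T(v)-C(1+\nT{(Z,v,\gamma)})\nT\gamma .
\]
It remains to show that $\lambda\le J_T(v)+C_M/T$.

Up to a $dt\otimes d\mathbb P$-null set, $v_t=\phi(t,W)$ on $[0,T)$ for a $U$-valued
nonanticipative Borel functional $\phi$. After changing $\phi$ on a null set of times, the
moment bound holds for every $t$. Repeat this control:
$\hat v_{jT+t}=\phi(t,W_{jT+\cdot}-W_{jT})$ for $0\le t<T$. By Lemma~\ref{L:basic}(i), its state
is bounded by $C_M$ in $L^\rho$, so $\hat v$ is admissible.

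On the $j$th period, compare this state with the one restarted from $x_0$ at time $jT$. The
restarted state has expected cost $TJ_T(v)$ over the period. At time $jT+t$ the two states
are within $C_Me^{ct/2}$ in $L^2$. So each period costs at most $TJ_T(v)+C_M$, as required.

\subsection*{Case (b)}
The substitution $(Z,v)\mapsto(Z,v-\Theta Z)$ is a bijection between the admissible pairs of
the two problems, and likewise between their perturbed trajectories. It preserves the cost
and $\gamma$, and changes the norms by bounded factors. Apply (a).

\subsection*{Case (c)}
Here $x\cdot b(x,v)\le C-c_0|x|^2/2$ and $\sigma$ is bounded. By It\^o's formula,
$\|X_t\|_\rho\le C$ uniformly over all times and all controls.

\emph{A contraction for constant controls.}
Fix a value in $U$. The matrix $\hat\sigma=(\sigma\sigma^\top-\nu^2I)^{1/2}$ is bounded and
Lipschitz in $x$, uniformly in this value. Using independent $n$-dimensional Brownian
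motions $W^1,W^2$, couple two copies of the diffusion, started at $x$ and $x'$, by
\begin{align*}
dX&=b(X)\,dt+\nu\,dW^1+\hat\sigma(X)\,dW^2,\\
dX'&=b(X')\,dt+\nu(I-2\mathbf e\mathbf e^\top)\,dW^1+\hat\sigma(X')\,dW^2,
\end{align*}
where $z=|X-X'|$ and $\mathbf e=(X-X')/z$. After they meet, they move together. Before they
meet, the quadratic variation of $z$ grows at rate at least $4\nu^2$, and its drift is at most
\[
\mathbf e\cdot(b(X)-b(X'))+|\hat\sigma(X)-\hat\sigma(X')|^2/(2z).
\]
For suitable $C_0,R_1>0$, this is at most $C_0z$ always, and at most $-c_0z/2$ when $z\ge R_1$.

Choose a continuous, compactly supported $\zeta\ge0$ equal to $(C_0R_1+1)/(2\nu^2)$ on
$[0,R_1]$. Define $\varphi(0)=0$ and $\varphi'(z)=\exp(-\int_0^z\zeta)$. Then $\varphi$ is
concave and $0<c_1\le\varphi'\le1$. The drift of $\varphi(z)$ is at most $-c_1$ on $(0,R_1]$
and at most $-c_0c_1z/2$ beyond. So it is at most $-2\beta(1+\varphi(z))$ for some $\beta>0$. Put
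\[
\mathfrak d(x,x')=\varphi(|x-x'|)\big(\Lambda+\sqrt{1+|x|^2}+\sqrt{1+|x'|^2}\big).
\]
Along the coupling, both factors have bounded diffusion coefficients, and the drift of the
second is bounded above. This drift and the covariation together contribute at most
$C(1+\varphi)$ to the drift of $\mathfrak d$. If $\beta\Lambda\ge C$, the drift of
$\mathfrak d$ is therefore at most $-\beta\mathfrak d$. Thus
\begin{equation}\label{contr}
\E\,\mathfrak d(X_t,X'_t)\le e^{-\beta t}\mathfrak d(x,x'),
\end{equation}
with the same $\mathfrak d$ and $\beta$ for all constant controls. Note that
$\mathfrak d(x,x')$ is comparable to $(1+|x|+|x'|)|x-x'|$.

\emph{Step controls.}
Suppose first that $v$ takes values in a finite set $U_0\subset U$ and is constant on each
cell $[t_i,t_{i+1})$, where $t_i=i\tau$ and $\tau=T/m\le1$. Let $X^{x,\alpha}$ be the state
started at $x$ with the constant control $\alpha$. Define $V_0=0$ and
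\[
V_{j+1}(x)=\min_{\alpha\in U_0}\E\Big[\int_0^\tau f(X^{x,\alpha}_t,\alpha)\,dt+V_j(X^{x,\alpha}_\tau)\Big].
\]
We have $|f(x,\alpha)-f(x',\alpha)|\le C_f\,\mathfrak d(x,x')$. By \eqref{contr} and induction,
\begin{equation}\label{lipV}
|V_j(x)-V_j(x')|\le C_f\beta^{-1}\mathfrak d(x,x')\quad\text{for all }j.
\end{equation}
Repeat the minimizing $m$-step feedback periodically. The $j$th period has expected cost
$\E V_m(X_{jT})\le V_m(x_0)+C$. Hence $\lambda T\le V_m(x_0)+C$.

On the $i$th cell, let $\tilde Z$ solve the unperturbed equation with control $v$, starting
from $Z_{t_i}$. By the definition of $V$,
\[
\E V_{m-i}(Z_{t_i})\le\E\Big[\int_{t_i}^{t_{i+1}}f(\tilde Z,v)\,dt+V_{m-i-1}(\tilde Z_{t_{i+1}})\Big].
\]
Lemma~\ref{L:basic}(ii) gives $\|\tilde Z_t-Z_t\|_2\le C\varepsilon_i$, where
$\varepsilon_i=\int_{t_i}^{t_{i+1}}\|\gamma_t\|_2dt$. Replace $\tilde Z$ by $Z$, using
\eqref{lipV}, and sum over $i$:
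\[
\lambda T-C\le V_m(x_0)\le\E\int_0^Tf(Z,v)\,dt
+C\sum_i\Big(1+\max_{[t_i,t_{i+1}]}\|Z_t\|_2+\varepsilon_i\Big)\varepsilon_i .
\]
The constants do not depend on $m$ or $U_0$, and $t\mapsto\|Z_t\|_2$ is continuous. Refining
the grid and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{ccalm}
\av{f(Z,v)}\ge\lambda-C(1+\nT Z)\nT\gamma-C/T .
\end{equation}

\emph{General controls.}
Any $v$ is a limit in $dt\otimes d\mathbb P$-measure of adapted step controls $v^j$ of the
above kind. Let $Z^j$ be their states, with the same $\gamma$. By dominated convergence,
$F(Z,v^j)\to F(Z,v)$ in $L^2_T$. Lemma~\ref{L:basic}(i) then gives
$\sup_{t\le T}\|Z^j_t-Z_t\|_2\to0$. So \eqref{ccalm} passes to the limit. \qed

\section{Examples and sharpness}

In all examples $n=d=1$.

\begin{example}[A double well with finitely many actions]\label{E:well}
Let
\[
dX=(X-X^3+u^{(1)})\,dt+\nu u^{(2)}\,dW,\qquad U=\{-1,1\}\times\{1,2\},
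\]
with $\kappa=3$, $\rho>6$, and any $f$ allowed by (A) and (A2). The control set is not convex,
the noise is controlled, and $b_x(0)=1>0$. By Proposition~\ref{P}(c), Theorem~\ref{T1}
applies for every $\nu>0$.

For large $\nu$, (S) holds along every control, so Theorem~\ref{T2} applies too. To see this,
let $m=\nu/(2\sqrt{2\rho+3})$ and $\varphi(x)=1+e^{-x^2/m^2}$, and suppose that
$m^2\ge36(2\rho+3)$. Then $b\varphi'\le x^2+1$ and $\rho b_x\varphi\le2\rho-3\rho x^2$. Also
$\frac12\sigma^2\varphi''\le-(2\rho+3)$ for $|x|\le m/2$, and
$\frac12\sigma^2\varphi''\le8(2\rho+3)$ everywhere. Hence
\[
\tfrac12\sigma^2\varphi''+b\varphi'+\rho b_x\varphi\le-2\le-\varphi .
\]
So $e^{t-\tau}\Phi(\tau,t)^\rho\varphi(X_t)$ is a supermartingale in $t$. Since
$1\le\varphi\le2$, this gives (S).
\end{example}

\begin{example}[Condition \eqref{otv} is strictly weaker]
Let $b=-x$, $\sigma=0$, $f=v$ and $U=[0,1]$, so that $\lambda=0$ and $p=q=0$. Let $u$ be the
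indicator of a set of times of lower density $0$ and upper density $1$. Then \eqref{otv}
holds, although $J^{\sup}(u)=1$ is the worst possible value. In contrast $G^{1,1}_t=u_t$, so
\eqref{mp1} fails for $\T=[1,\infty)$.

Here $H$ is convex. The sufficiency theorem in the October 2016 version of \cite{OTV} deduces
$J^{\sup}$-optimality from \eqref{otv} and convexity, so it needs a stronger hypothesis.
Theorem~\ref{T3} supplies one.
\end{example}

\begin{example}[Calmness cannot be omitted]
Let $b=-x^3/(1+x^2)$, $\sigma=0$, $f=\sin x$, $U=\{0\}$ and $x_0=0$. Then (A) holds with $c=0$,
and $X\equiv0$. The adjoint equation gives $\E p_t=p_0-t-\E\int_0^tr\,d\tau$. So
$\av{|r|}\to0$ forces $\nT p\to\infty$, and the conclusion of Theorem~\ref{T1} fails.
\end{example}

\begin{example}[The residual cannot be omitted]
Let $b=v$, $\sigma=0$, $f=x^2$, $U=[-1,1]$ and $x_0=1$. The trajectory $X_t=(1+t)^{-1/2}$ has
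$J_T\to0$. So it is optimal, and the problem is calm because $f\ge0=\lambda$. If $r=0$, then
$\E p_t=p_0-4(\sqrt{1+t}-1)$, and $\nT p\to\infty$.
\end{example}

\begin{example}[Without (S), no bounded second adjoint works]
Let
\[
b=-\frac{x^3}{1+x^2},\qquad\sigma=v^5,\qquad f=5x^2-v^8,\qquad U=[-1,1],\qquad x_0=0 .
\]
Then (A) holds with $c=0$, and (A2) holds. Put $\varphi=\frac83|x|^{3/2}$. For $x\ne0$ we have
$b\varphi'\ge-4x^2$ and $\frac12\sigma^2\varphi''=v^{10}|x|^{-1/2}$. Moreover
\[
v^8=(x^2)^{1/5}(v^{10}|x|^{-1/2})^{4/5}\le x^2+v^{10}|x|^{-1/2}.
\]
Hence $f+b\varphi'+\frac12\sigma^2\varphi''\ge0$ for $x\neq0$.

Let $(Z,v,\gamma)$ be a perturbed trajectory. By the occupation formula, $v=0$, and so $f=0$,
almost everywhere on $\{Z=0\}$. Since $\varphi'$ is absolutely continuous, the It\^o--Tanaka
formula gives
\[
\av{f(Z,v)}\ge-T^{-1}\E\varphi(Z_T)+\av{\varphi'(Z)\gamma}\ge-C_M/T-4(1+\nT Z)\nT\gamma .
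\]
Thus $\lambda=0$, the problem is calm, and $u\equiv0$ is optimal, with $X\equiv0$.

For arbitrary processes $p,q,P$, choosing the sign of $v$ gives
\[
G^{2,1}_t=\max_{|v|\le1}\big(v^8-q_tv^5-\tfrac12P_tv^{10}\big)\ge g(|P_t|),\qquad
g(y)=\max_{|v|\le1}\big(v^8-\tfrac12yv^{10}\big).
\]
The function $g$ is strictly positive, convex and nonincreasing. By Jensen's inequality,
$\av{G^{2,1}}\ge g(\av{|P|})$. So \eqref{mp2} fails for \emph{every} process $P$ with
$\av{|P|}$ bounded, whether or not it solves \eqref{peng}. Thus, under (A2), the second-order
principle holds whenever $c<0$, but it can fail for calm problems with $c=0$.
\end{example}

\end{document}
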